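\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\conv}{{\rm conv}}

\begin{document}

\title{A short proof of the random Blaschke--Santal\'o inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Cordero-Erausquin, Fradelizi,
Paouris and Pivovarov on the measure of the polar of a random convex
set, both in expectation and in distribution. The only result quoted
in the proof is Borell's form of the Brunn--Minkowski inequality. One
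projective substitution replaces the Busemann type theorems, and a
compression of densities along parallel lines replaces the
rearrangement of functions. The coefficient body need only be
symmetric, rather than unconditional.
\end{abstract}

\section{Introduction}

The Blaschke--Santal\'o inequality says that
$|K^\circ|\le|D_n^\circ|$ for every symmetric convex body
$K\subset\R^n$ of volume one, where $D_n$ is the centered Euclidean
ball of volume one. Cordero-Erausquin, Fradelizi, Paouris and
Pivovarov~\cite{CEFPP} showed that it is the limit of a sharp
inequality for the random polytopes $\conv\{\pm X_1,\dots,\pm X_N\}$.
More generally, they considered the sets
\[
[x_1\cdots x_N]C=\Big\{\sum_{i=1}^N c_ix_i:\ c\in C\Big\}
\qquad(x_i\in\R^n,\ C\subset\R^N),
\]
which are such polytopes when $C$ is the unit ball of $\ell_1^N$.
Their main theorem \cite[Theorem~1.2]{CEFPP} is the case of the
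following statement in which $C$ is unconditional, that is, invariant
under changes of sign of the coordinates.

\begin{theorem}\label{thm:main}
Let $n,N\ge1$, let $C$ be an origin-symmetric convex body in $\R^N$,
and let $d\nu(x)=\rho(|x|)\,dx$ on $\R^n$, where
$\rho:[0,\infty)\to[0,\infty)$ is nonincreasing. Let $X_1,\dots,X_N$
be independent random vectors in $\R^n$ with densities bounded by one,
and let $Z_1,\dots,Z_N$ be independent and uniform in $D_n$. Then
\begin{equation}\label{eq:exp}
\EE\,\nu\big(([X_1\cdots X_N]C)^\circ\big)\le
\EE\,\nu\big(([Z_1\cdots Z_N]C)^\circ\big).
\end{equation}
If in addition $\rho^{-1/(n+1)}:[0,\infty)\to(0,\infty]$ is convex,
then for all $\alpha>0$,
\begin{equation}\label{eq:dist}
\PP\big[\nu\big(([X_1\cdots X_N]C)^\circ\big)\ge\alpha\big]\le
\PP\big[\nu\big(([Z_1\cdots Z_N]C)^\circ\big)\ge\alpha\big].
\end{equation}
\end{theorem}

The proof in \cite{CEFPP} has three stages. The first extends a
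convexity theorem of Campi and Gronchi~\cite{CG}. It passes from the
Borell--Brascamp--Lieb inequality to a theorem of Ball and Bobkov, then
to a Busemann type theorem, and then to shadow systems with several
parameters. The second stage replaces the densities by their symmetric
decreasing rearrangements. It quotes Christ's
form~\cite{Christ,PP12} of the Rogers--Brascamp--Lieb--Luttinger
inequality~\cite{Rogers,BLL}, which depends on the $L^1$ convergence
of iterated Steiner symmetrals of functions. The third stage goes from
radial densities to $1_{D_n}$, and this is where $C$ has to be
unconditional. This scheme is the only one we know of for the theorem.
It is the method surveyed in~\cite{PP17}, and it is also relied on in
the later papers~\cite{APPS,PPS}.

Our proof differs in two ways.
\begin{itemize}
\item[(i)] The first stage becomes a single change of variables. A
projective map sends half of the polar set to the epigraph of a convex
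function, and Borell's inequality applies to it directly.
\item[(ii)] The other two stages become one, in which no function is
rearranged. On every line in a given direction, we replace the density
by the indicator of the centered interval with the same mass. For a
suitable direction, the mass $\delta$ lying outside $D_n$ drops by a
fixed multiple of $\delta^2$. Iterating leads straight to $1_{D_n}$,
with no compactness argument and no use of unconditionality.
\end{itemize}

Several ideas are borrowed. The projective map combines the chart on
the sphere used in~\cite{CG} with the substitution $r=1/s$ by which the
Ball--Bobkov theorem is proved in~\cite{CEFPP}. The one-dimensional
Lemma~\ref{lem:line} is known; see~\cite{PP17}, where it comes from the
Rogers--Brascamp--Lieb--Luttinger inequality and a theorem of
Kanter~\cite{Kanter}. We prove it directly, using the sliding intervals
of~\cite{Rogers,BLL} and an argument of Anderson~\cite{Anderson}; see
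also Pfiefer~\cite{Pfiefer}. Choosing a direction by means of a
convolution is a device used in~\cite{BLL} for the Steiner
symmetrization of sets. What we have not found elsewhere is the direct
route (ii) for bounded densities, and the resulting extension of the
theorem to all symmetric $C$.

Borell's inequality is stated in \S2, and (i) is carried out in \S3. In
\S4 we carry out (ii) and finish the proof. Two by-products are
recorded in \S5.

\section{Preliminaries}

We write $|\cdot|$ for both the Euclidean norm and Lebesgue measure,
and $B_2^n$ for the Euclidean unit ball. A set $K$ is \emph{symmetric}
if $K=-K$. The support function of a compact convex set $K$ is
$h_K(z)=\max_{x\in K}\langle x,z\rangle$, and
$K^\circ=\{h_K\le1\}$. Thus
\begin{equation}\label{eq:polar}
([x_1\cdots x_N]C)^\circ=\big\{z\in\R^n:\
h_C(\langle x_1,z\rangle,\dots,\langle x_N,z\rangle)\le1\big\}.
\end{equation}
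By Tonelli's theorem, the $\nu$-measure of this set is a Borel function
of $(x_1,\dots,x_N)$ with values in $[0,\infty]$. A function $F$ is
\emph{quasi-concave} if all the sets $\{F\ge\alpha\}$ are convex.

We use the following classical extension of the Brunn--Minkowski
inequality; see also \cite{BL} and \cite[\S10]{Gardner}.

\begin{theorem}[Borell \cite{Borell}]\label{thm:borell}
Let $U\subset\R^d$ be open and convex. Let $\mu$ be a measure on $U$
with a locally bounded density $\psi$ such that
$\psi^{-1/d}:U\to(0,\infty]$ is convex. Then for compact sets
$A_0,A_1\subset U$ and $0<\la<1$,
\[
\mu\big((1-\la)A_0+\la A_1\big)\ge\min\{\mu(A_0),\mu(A_1)\}.
\]
\end{theorem}

By inner regularity the same holds for convex sets $A_0,A_1\subset U$,
of finite or infinite measure. The sections $L_t=\{x:(t,x)\in L\}$ of a
convex set $L\subset\R^m\times U$ satisfy
$(1-\la)L_s+\la L_t\subset L_{(1-\la)s+\la t}$. Therefore
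\begin{equation}\label{eq:sections}
t\mapsto\mu(L_t)\quad\text{is quasi-concave on }\R^m.
\end{equation}
In particular this applies to Lebesgue measure on $U=\R^d$.

\section{Polar sets and a projective change of variables}

The next lemma contains all that we need to know about polar sets. It
takes the place of \cite[Corollary~3.8]{CEFPP} and the results leading
up to it.

\begin{lemma}\label{lem:polar}
Let $C$ and $\nu$ be as in Theorem~\ref{thm:main}, with
$k=\rho^{-1/(n+1)}$ convex. Fix $\theta\in S^{n-1}$ and
$y_1,\dots,y_N\in\theta^\perp$, and set
$K_t=[y_1+t_1\theta\ \cdots\ y_N+t_N\theta]C$. Then
$t\mapsto\nu(K_t^\circ)$ is even and quasi-concave on $\R^N$.
\end{lemma}

\begin{proof}
Take orthonormal coordinates $(w,r)\in\R^{n-1}\times\R$ in which
$\theta=(0,1)$, and let $U=\{r>0\}$. The map $T(w,r)=(w/r,1/r)$ is an
involution of $U$ with $|\det DT|=r^{-(n+1)}$. By \eqref{eq:polar}, it
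maps $K_t^\circ\cap U$ onto
\begin{equation}\label{eq:epi}
L_t=\big\{(w,r)\in U:\
h_C(\langle y_1,w\rangle+t_1,\dots,\langle y_N,w\rangle+t_N)\le r\big\}.
\end{equation}
Since $K_t^\circ$ and $\nu$ are symmetric,
\[
\nu(K_t^\circ)=2\nu(K_t^\circ\cap U)=2\mu(L_t),
\]
where $\mu$ is the measure on $U$ with the locally bounded density
\[
r^{-(n+1)}\rho\big(|(w,1)|/r\big)=\varphi(w,r)^{-(n+1)},
\qquad \varphi(w,r)=r\,k\big(|(w,1)|/r\big).
\]

As $k$ is convex and nondecreasing, $z\mapsto k(|z|)$ is convex on
$\R^n$. The function $(z,r)\mapsto r\,k(|z|/r)$ is then subadditive,
because $(z+z')/(r+r')$ is the average of $z/r$ and $z'/r'$ with
weights proportional to $r$ and $r'$. Being homogeneous of degree one,
it is convex. Hence $\varphi$ is convex, and so is $\varphi^{(n+1)/n}$.
Thus $\mu$ satisfies the hypothesis of Theorem~\ref{thm:borell} with
$d=n$. The condition in \eqref{eq:epi} defines a convex set of triples
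$(t,w,r)$, so $\mu(L_t)$ is quasi-concave by \eqref{eq:sections}. It is
even because $(w,r)\mapsto(-w,r)$ preserves $\mu$ and, $h_C$ being
even, maps $L_t$ onto $L_{-t}$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

The theorem will follow from Lemma~\ref{lem:polar} and a general
comparison principle. Its hypothesis is the one used
in~\cite{Christ,PP12}, but the comparison is made with $D_n$ itself.

\begin{proposition}\label{prop:compare}
Let $\Omega\subset(\R^n)^N$ be a Borel set such that, for all
$\theta\in S^{n-1}$ and $y_1,\dots,y_N\in\theta^\perp$, the set
\begin{equation}\label{eq:fibre}
\{t\in\R^N:\ (y_1+t_1\theta,\dots,y_N+t_N\theta)\in\Omega\}
\end{equation}
is convex and symmetric (possibly empty). Then, for $X_i$ and $Z_i$ as
in Theorem~\ref{thm:main},
\[
\PP[(X_1,\dots,X_N)\in\Omega]\le\PP[(Z_1,\dots,Z_N)\in\Omega].
\]
\end{proposition}

We begin with functions on the line.

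\begin{lemma}\label{lem:line}
Let $A\subset\R^N$ be convex and symmetric. Let
$g_1,\dots,g_N:\R\to[0,1]$ be measurable with bounded support, and let
$I_i$ be the centered interval of length $\int g_i$. Then
\[
\int_A\prod_{i=1}^N g_i(t_i)\,dt\le|A\cap(I_1\times\dots\times I_N)|.
\]
\end{lemma}

\begin{proof}
We may assume that all $\int g_i>0$. Suppose first that $g_i=1_{E_i}$,
where each $E_i$ is a finite union of disjoint compact intervals. We
use induction on the total number of intervals. Translate every
interval so that its center is multiplied by $\la$, and let $\la$
decrease from $1$. Stop when two intervals of the same $E_i$ first
touch or, if every $E_i$ is a single interval, when $\la=0$.

During the motion, the product of the $N$ sets is a union of boxes
$Q+\la c$ with disjoint interiors, where $Q=-Q$ and $c\in\R^N$ do not
depend on $\la$. Each function $\la\mapsto|A\cap(Q+\la c)|$ is even,
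and quasi-concave by \eqref{eq:sections}, so it is nonincreasing on
$[0,1]$. The motion therefore does not decrease $|A\cap\prod E_i|$, and
it preserves each $|E_i|$. When it stops, either $E_i=I_i$ for all $i$,
or we merge the touching intervals and apply the induction hypothesis.

In general, divide $\R$ into cells of length $\eps$. On each cell,
replace $g_i$ by the indicator of a subinterval with the same integral.
This changes neither $I_i$ nor the integral of $\prod g_i(t_i)$ over
any cube of the resulting grid in $\R^N$. So the integral over $A$
changes by at most the total volume of the cubes that meet $\partial A$
within a fixed bounded region. This volume tends to zero with $\eps$,
since the boundary of a convex set is closed and has measure zero.
\end{proof}

Fix a centered ball $B\supset D_n$. Let $\mathcal F$ be the class of
Borel functions $f:\R^n\to[0,1]$ that vanish outside $B$ and satisfy
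$\int f\le1$. For $f\in\mathcal F$ and $\theta\in S^{n-1}$, define the
\emph{compression} $S_\theta f$ to be the indicator of the set
\[
\Big\{y+s\theta:\ y\in\theta^\perp,\
|s|<\tfrac12\int_\R f(y+u\theta)\,du\Big\}.
\]
On each line parallel to $\theta$, the functions $f$ and $S_\theta f$
have the same integral, and it is at most the length of the chord of
$B$ on that line. Hence $S_\theta f\in\mathcal F$. We keep track of the
mass outside $D_n$,
\[
\delta(f)=\int_{\R^n\setminus D_n}f .
\]

\begin{lemma}\label{lem:gain}
For any $f_1,\dots,f_N\in\mathcal F$ there is $\theta\in S^{n-1}$ such
that
\[
\sum_{i=1}^N\delta(S_\theta f_i)\le
\sum_{i=1}^N\delta(f_i)-\frac1{|2B|}\sum_{i=1}^N\delta(f_i)^2 .
\]
\end{lemma}

\begin{proof}
For $f\in\mathcal F$, write $f-1_{D_n}=b-a$, where $a=(1-f)1_{D_n}$ and
$b=f\,1_{\R^n\setminus D_n}$. Both $a$ and $b$ take values in $[0,1]$,
and $\int a\ge\int b=\delta(f)$ because $\int f\le|D_n|$.

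Let $v\ne0$, let $\theta=v/|v|$, and let $\ell$ be a line parallel to
$v$. On $\ell$, the functions $S_\theta f$ and $1_{D_n}$ are indicators
of concentric intervals (possibly empty), whose lengths differ by
$\int_\ell b-\int_\ell a$. Therefore
\[
\int_{\ell\setminus D_n}S_\theta f
=\int_\ell b-\min\Big\{\int_\ell a,\int_\ell b\Big\}
\le\int_\ell b-\int_\ell a(x)\,b(x+v)\,dx .
\]
Integrating over all such lines gives
\[
\delta(S_\theta f)\le\delta(f)-\Gamma_f(v),\qquad
\Gamma_f(v):=\int_{\R^n}a(x)\,b(x+v)\,dx .
\]
The function $\Gamma_f$ vanishes outside $2B$, and
$\int\Gamma_f=\int a\int b\ge\delta(f)^2$. It remains to choose
$v\in2B\setminus\{0\}$ at which $\sum_i\Gamma_{f_i}$ is at least its
average over $2B$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:compare}]
Put
\[
J(f_1,\dots,f_N)=\int_\Omega\prod_{i=1}^N f_i(x_i)\,dx_1\cdots dx_N .
\]
It suffices to prove that $J\le|\Omega\cap D_n^N|$ on $\mathcal F^N$.
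Indeed, we can then apply this to the densities of the $X_i$ multiplied
by $1_B$, and let $B$ increase to $\R^n$.

Given $\theta$, write $x_i=y_i+t_i\theta$ with $y_i\in\theta^\perp$.
Apply Lemma~\ref{lem:line} to the set \eqref{eq:fibre} and the
functions $g_i(s)=f_i(y_i+s\theta)$, and integrate in $y_1,\dots,y_N$.
This yields
\[
J(f_1,\dots,f_N)\le J(S_\theta f_1,\dots,S_\theta f_N).
\]
Now compress repeatedly, each time in the direction given by
Lemma~\ref{lem:gain}, and let $f_1^{(j)},\dots,f_N^{(j)}$ be the
functions after $j$ steps. The inequalities of that lemma telescope to
$\sum_j\sum_i\delta(f_i^{(j)})^2\le N|2B|$, so
$\delta(f_i^{(j)})\to0$ for every $i$. The product
$\prod_i f_i^{(j)}(x_i)$ is at most one on $D_n^N$, and its integral
outside $D_n^N$ is at most $\sum_i\delta(f_i^{(j)})$. Hence
\[
J(f_1,\dots,f_N)\le J\big(f_1^{(j)},\dots,f_N^{(j)}\big)
\le|\Omega\cap D_n^N|+\sum_{i=1}^N\delta\big(f_i^{(j)}\big),
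\]
and we let $j\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\rho^{-1/(n+1)}$ is convex, Lemma~\ref{lem:polar} shows that
\[
\Omega=\big\{(x_1,\dots,x_N):\
\nu\big(([x_1\cdots x_N]C)^\circ\big)\ge\alpha\big\}
\]
satisfies the hypothesis of Proposition~\ref{prop:compare}. This proves
\eqref{eq:dist}, and integration in $\alpha$ gives \eqref{eq:exp} for
such $\rho$.

For an arbitrary nonincreasing $\rho$, write
$\rho=\int_0^\infty\rho_s\,ds$ with $\rho_s=1_{\{\rho>s\}}$. The
function $\rho_s^{-1/(n+1)}$ equals $1$ on an initial interval of
$[0,\infty)$ and $+\infty$ elsewhere, so it is convex. Thus
\eqref{eq:exp} holds for each $\rho_s$, and by Tonelli's theorem it
holds for $\rho$.
\end{proof}

\section{Applications}

The deterministic inequalities in \cite[\S5]{CEFPP} are derived from a
variant of the main theorem in which a ball is added to the random set
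\cite[Theorem~4.2(ii)]{CEFPP}. The same proof gives this variant, again
for all symmetric $C$. We do not recover part (i) of that theorem, the
intermediate comparison with the rearranged densities, since this is
the step that our argument bypasses.

\begin{corollary}
For every $\eta\ge0$, Theorem~\ref{thm:main} remains true with
$[X_1\cdots X_N]C+\eta B_2^n$ and $[Z_1\cdots Z_N]C+\eta B_2^n$ in
place of the two random sets.
\end{corollary}

\begin{proof}
The term $\eta|z|$ is added to $h_C$ in \eqref{eq:polar}, and hence the
term $\eta|(w,1)|$ is added to $h_C$ in \eqref{eq:epi}. The latter term
is convex and even in $w$, so the rest of the argument is unchanged.
\end{proof}

Proposition~\ref{prop:compare} also applies to the volume of the random
sets themselves, which was studied in~\cite{PP12,PP17}. Here $C$ needs
no symmetry at all.

\begin{corollary}
Let $C\subset\R^N$ be a nonempty compact convex set, and let $X_i$ and
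$Z_i$ be as in Theorem~\ref{thm:main}. Then for all $\alpha\ge0$,
\[
\PP\big[\,|[X_1\cdots X_N]C|\le\alpha\,\big]\le
\PP\big[\,|[Z_1\cdots Z_N]C|\le\alpha\,\big].
\]
\end{corollary}

\begin{proof}
Rogers and Shephard~\cite{RS} proved that
$\la\mapsto|\conv\{p_j+\la\beta_j\theta\}_j|$ is convex for any bounded
families of points $p_j\in\R^n$ and numbers $\beta_j$. Define $K_t$ as
in Lemma~\ref{lem:polar}. When $t$ moves along a line, $K_t$ has this
form, with index set $C$, so $t\mapsto|K_t|$ is convex. It is even
because $K_{-t}$ is the reflection of $K_t$ in $\theta^\perp$. Now
apply Proposition~\ref{prop:compare} to
$\Omega=\{|[x_1\cdots x_N]C|\le\alpha\}$.
\end{proof}

\end{document}
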